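\documentclass[12pt]{article}
\usepackage{cite,amsmath,amssymb,bm,hyperref}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\begin{document}

\begin{center}
\textbf{\large Neutrino Non-standard Interactions with arbitrary couplings\\ to $\bm u$, $\bm d$ and $\bm e$ from any number of light gauge bosons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which flavor-diagonal Non-Standard Interactions (NSI) can be generated by any number of light gauge bosons that couple to anomaly-free, quark-universal currents and mix with the photon. The answer is one sum rule and one positivity condition. We show that NSI hidden both from electrons and from Coherent Elastic Neutrino-Nucleus Scattering (CE$\nu$NS) on a given nucleus produce an essentially unique matter potential. A single $Z'$ realizes it, with no flavor-changing quark couplings and no exotic decays. At a mass of 20~MeV, it can raise the solar matter potential by about 50\% while changing the germanium CE$\nu$NS rate by at most about 1\%. No gauge sector of this kind can hide matter effects from electrons and two different nuclei. We also derive a sharp inequality between the matter potential and the flavor-averaged CE$\nu$NS amplitude. Together with solar neutrino scattering in xenon and the limits on the electron coupling, it excludes the LMA-Dark solution for any ratio of $u$ and $d$ couplings and any number of mediators above 10~MeV. Using meson decays, we extend the exclusion to the anomalous and family-dependent currents on which LMA-Dark models have been built.
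\end{abstract}

\section{Introduction}

Neutrino oscillations in matter respond to new forces that would be hard to find in any other way. For flavor-conserving vector forces, the deviation from the Standard Model (SM) is described by
\begin{equation}
\mathcal L=-\sqrt2\,G_F\,\eps^f_{\alpha\alpha}\,(\bar\nu_\alpha\gamma^\mu P_L\nu_\alpha)(\bar f\gamma_\mu f),\qquad f\in\{u,d,e\},
\label{NSI}
\end{equation}
with $\eps^p=2\eps^u+\eps^d$ and $\eps^n=\eps^u+2\eps^d$. This is the normalization of the global fits~\cite{Esteban,CGM}; the parameters of Ref.~\cite{BF} are half as large. In a neutral medium with $Y=N_n/N_e$, the relevant combinations are
\begin{equation}
\eps^{\rm medium}_{\alpha\alpha}=\eps^p_{\alpha\alpha}+\eps^e_{\alpha\alpha}+Y\eps^n_{\alpha\alpha},\qquad
\E(Y)=\eps^{\rm medium}_{ee}-\tfrac12\left(\eps^{\rm medium}_{\mu\mu}+\eps^{\rm medium}_{\tau\tau}\right).
\end{equation}
When $\eps_{\mu\mu}=\eps_{\tau\tau}$, the only effect on oscillations is to multiply the standard potential by $1+\E$. The LMA-Dark solution, with $\theta_{12}>45^\circ$, reverses the sign of the potential and corresponds to $\E\simeq-2$~\cite{Miranda,Schwetz}.

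Large NSI can arise from a light gauge boson~\cite{Farzan,FS,FH}, but they must escape CE$\nu$NS. On a nucleus with $Z$ protons and $N$ neutrons they do so if $\tan\eta\equiv\eps^n/\eps^p=-Z/N$~\cite{Esteban,Chaves}. Bernal and Farzan~\cite{BF} obtained an arbitrary $\tan\eta$ by gauging $L_\mu+L_\tau-c(B_1+B_2)-2(1-c)B_3$ and adding kinetic mixing. Their model necessarily has $\eps^e=\eps^n-\eps^p$. As a result, two singlet scalars and a second doublet are needed to evade NA64. Moreover, Borexino excludes LMA-Dark for $-37<\tan\eta<0.5$, while the solution is found to survive for $\tan\eta>0.5$.

Several related results are known for a single anomaly-free $Z'$. Heeck {\it et al.}~\cite{Heeck} noticed that its contribution to $\E(0)$ is positive. They discarded LMA-Dark because the oscillation fit disfavors that solution for NSI with neutrons alone. The scan of Ref.~\cite{CGM} confirmed this, but found viable LMA-Dark solutions for anomalous currents and for family-dependent quark charges. Canceling a fermion coupling by kinetic mixing is also a known device~\cite{HeeckBL}. Greljo {\it et al.}~\cite{Greljo} applied it to the electron to fit $(g-2)_\mu$, using charges that nearly cancel in terrestrial matter. None of these analyses covers several mediators, whose amplitudes may cancel at the momentum transfer of a scattering experiment but not in the forward direction.

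In this paper we allow any number of mediators and obtain the following results.
\begin{itemize}
\item[$i)$] The attainable NSI are characterized by Eq.~\eqref{cone}.
\item[$ii)$] An arbitrary $\tan\eta$ is compatible with $\eps^e=0$ and universal quark charges. The model that achieves this, Eq.~\eqref{X}, belongs to the family of charges considered in Refs.~\cite{Heeck,Greljo}. We prove that it reproduces the matter effects of \emph{every} sector in our class that is hidden from electrons and from a nucleus, up to an $L_\mu-L_\tau$ term.
\item[$iii)$] Scattering data bound $\E$ from above and from below through the sharp inequalities \eqref{two} and \eqref{sharp}.
\item[$iv)$] LMA-Dark is excluded for every $\tan\eta$ without a global fit, Eq.~\eqref{final}. This includes the window left open in Ref.~\cite{BF}.
\end{itemize}

Sect.~\ref{model} sets up the general gauge sector and derives $i)$ and $ii)$. Sect.~\ref{bounds} confronts the model with data and derives $iii)$ and $iv)$. We conclude in Sect.~\ref{concl}.

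\section{The model}\label{model}

Consider any number of Abelian gauge bosons with masses $m_i\ll m_Z$, generated by electroweak singlets. We allow arbitrary kinetic and mass mixing among them, and arbitrary kinetic mixing with hypercharge. Up to corrections of order $m_i^2/m_Z^2$, each mass eigenstate couples to a vector current
\begin{equation}
b\,(B_1+B_2)+b_3B_3+\sum_\alpha l_\alpha L_\alpha+\xi\,Q ,
\label{current}
\end{equation}
where $Q$ is the electric charge and the coefficients include the gauge couplings. Thus
\begin{equation}
g_n=b,\qquad g_p=b+\xi,\qquad g_e=l_e-\xi,\qquad g_{\nu_\alpha}=l_\alpha .
\label{couplings}
\end{equation}
We call the sector \emph{regular} if every boson has $b_3=b$ and $3b+\sum_\alpha l_\alpha=0$. The first condition allows the SM quark Yukawa couplings. The second cancels the $SU(2)^2U(1)$ and $U(1)_Y^2U(1)$ anomalies. All other anomalies, including those involving several new bosons, cancel once three right-handed neutrinos with charges $l_\alpha$ are added.

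Let $v=(\sqrt2G_F)^{-1/2}=246$~GeV. We collect the couplings into real vectors $\bm p$, $\bm n$, $\bm e$ and $\bm\nu_\alpha$ with one component per boson, $p_i=v\,g_{p,i}/m_i$ and so on. At spacelike momentum transfer $q^2\ge0$, tree-level exchange gives
\begin{equation}
\eps^f_{\alpha\alpha}(q^2)=(\bm\nu_\alpha\cdot\bm f)_q\equiv\sum_iF_i\,\nu_{\alpha,i}f_i,\qquad F_i=\frac{m_i^2}{m_i^2+q^2}.
\label{dot}
\end{equation}
This is a positive-definite scalar product for every $q^2$. Products and norms without a subscript refer to $q^2=0$, which governs oscillations.

Define
\begin{equation}
\bm h=\bm p+\bm e,\qquad \bar{\bm\nu}=\tfrac13\sum_\alpha\bm\nu_\alpha,\qquad \bm a=\bm n+\bar{\bm\nu}.
\end{equation}
Here $\bm h$ is the coupling to a hydrogen atom, and $\bm a$ vanishes in a regular sector. Eq.~\eqref{couplings} gives $\bm\nu_e=\bm h-\bm n$, and therefore
\begin{equation}
\bm\nu_e-\tfrac12(\bm\nu_\mu+\bm\nu_\tau)=\tfrac32(\bm\nu_e-\bar{\bm\nu})=\tfrac32(\bm h-\bm a),\qquad \bar{\bm\nu}=\bm a-\bm n .
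\label{id}
\end{equation}
In particular,
\begin{equation}
\E(Y)=\tfrac32\,(\bm h-\bm a)\cdot(\bm h+Y\bm n).
\label{E}
\end{equation}
For the rest of this section we set $\bm a=0$.

We first find the attainable NSI. With $\eps^h=\eps^p+\eps^e$, we trade the nine parameters of Eq.~\eqref{NSI} for
\begin{equation}
\Delta^f=\eps^f_{ee}-\tfrac12(\eps^f_{\mu\mu}+\eps^f_{\tau\tau}),\qquad
\bar\eps^f=\tfrac13\sum_\alpha\eps^f_{\alpha\alpha},\qquad
\delta^f=\tfrac12(\eps^f_{\mu\mu}-\eps^f_{\tau\tau}),
\end{equation}
with $f\in\{h,n,e\}$. By Eq.~\eqref{id}, these equal $\frac32(\bm h\cdot\bm f)_q$, $-(\bm n\cdot\bm f)_q$ and $(\bm t\cdot\bm f)_q$, where $\bm t=(\bm\nu_\mu-\bm\nu_\tau)/2$. Four of them form the Gram matrix of $\bm h$ and $\bm n$. Hence, at every $q^2$,
\begin{equation}
M=\begin{pmatrix}\frac23\Delta^h&\frac23\Delta^n\\[2pt]-\bar\eps^{\,h}&-\bar\eps^{\,n}\end{pmatrix}
\quad\text{is symmetric and positive semidefinite.}
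\label{cone}
\end{equation}
The sum rule $\bar\eps^{\,h}=-\frac23\Delta^n$ ties a flavor-universal NSI, which oscillations cannot see, to one that they can.

There is no further condition at $q^2=0$: any nine parameters with $M$ symmetric and positive definite are produced by three bosons. To see this, note that $(h_i,n_i,e_i,t_i)$ can be chosen freely for each boson. In units of $m_i/v$, one takes
\begin{equation}
b=b_3=n_i,\quad \xi=h_i-e_i-n_i,\quad l_e=h_i-n_i,\quad l_{\mu,\tau}=-\tfrac12h_i-n_i\pm t_i ,
\label{inverse}
\end{equation}
which is regular. For the first two bosons, choose $\bm h,\bm n\in\mathbb R^2$ with Gram matrix $M$. They form a basis, so $\bm t\in\mathbb R^2$ can be chosen to give $\delta^h$ and $\delta^n$, and $\bm e\in\mathbb R^2$ to give $\Delta^e$ and $\bar\eps^{\,e}$. A third boson with $h_3=n_3=0$ then adjusts $\delta^e$ through $t_3e_3$ and changes nothing else. Thus Eq.~\eqref{cone} describes exactly the closure of the attainable set.

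Eq.~\eqref{inverse} shows that the couplings to $u$, $d$ and $e$ are independent even for one boson. We now take $g_e=0$, $t=0$ and any $T=\tan\eta$. The gauged charge and the kinetic mixing are
\begin{equation}
X=T\,B+(1-T)L_e-\left(\tfrac12+T\right)(L_\mu+L_\tau),\qquad \xi=(1-T)\,g ,
\label{X}
\end{equation}
where $g$ is the gauge coupling. The $Z'$ couplings are
\begin{equation}
g_u=\frac{2-T}{3}g,\qquad g_d=\frac{2T-1}{3}g,\qquad g_e=0,\qquad g_\mu=g_\tau=-\frac32g .
\end{equation}
With $\kappa=g^2v^2/m_{Z'}^2$, we obtain
\begin{equation}
\eps^p_{ee}=(1-T)\kappa,\quad \eps^p_{\mu\mu}=\eps^p_{\tau\tau}=-\left(\tfrac12+T\right)\kappa,\quad \eps^n=T\eps^p,\quad \eps^e=0,
\label{epsX}
\end{equation}
and $\E(Y)=\frac32\kappa(1+TY)$.

The symmetry is broken by three singlets with charges $-2l_e$, $-(l_e+l_\mu)$ and $-2l_\mu$. They fill every entry of the right-handed neutrino mass matrix, so the seesaw mechanism can give any light neutrino mass matrix. They also leave an ordinary singlet Majoron, whose couplings to the light neutrinos are proportional to the neutrino masses. The model is renormalizable and has one Higgs doublet.

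We next show that this model is essentially unique. For a nucleus with $r=N/Z$, let
\begin{equation}
\eps^N=\eps^p+r\,\eps^n,\qquad \eps^A=\eps^N+\eps^e
\end{equation}
be the NSI of the nucleus and of the neutral atom, per proton. Then
\begin{equation}
\tfrac23\Delta^A(q^2)-r\,\bar\eps^{A}(q^2)=\|\bm h+r\bm n\|_q^2 .
\label{square}
\end{equation}
This combination of scattering amplitudes is a sum of squares, in which different mediators cannot cancel.

Suppose that the NSI with the nucleus and with electrons vanish for all three flavors at just one value of $q^2$. Eq.~\eqref{square} then forces $h_i=-r\,n_i$ for \emph{each} boson. Using Eq.~\eqref{inverse} and writing $\kappa=\|\bm h\|^2$, we find
\begin{equation}
\eps^{\rm medium}=\left(1-\frac Yr\right)\left[\kappa\,{\rm diag}\!\left(1+\frac1r,\ \frac1r-\frac12,\ \frac1r-\frac12\right)+(\bm t\cdot\bm h)\,{\rm diag}(0,1,-1)\right].
\label{unique}
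\end{equation}
This is the potential of the model \eqref{X} with $T=-1/r$, with a multiple of $L_\mu-L_\tau$ added to $X$. The last term splits $\nu_\mu$ from $\nu_\tau$, which atmospheric data constrain, and we drop it below.

Two consequences follow. First, hidden NSI have $\E=\frac32\kappa(1-Y/r)$, so for heavy targets they can only \emph{increase} the potential in the Sun and in the Earth. Second, if the NSI vanish on electrons and on two nuclei with different $r$, then $\bm h=\bm n=0$ and there is no new matter effect at all.

\section{The bounds}\label{bounds}

The cosmological limit on a thermalized vector that decays to neutrinos is about 10~MeV~\cite{Escudero,Greljo}. We therefore assume $m_i\ge m_0=10$~MeV. As a benchmark for the model \eqref{X}, we choose the value of $T$ that hides it from germanium:
\begin{equation}
T=-\frac{11}{14},\qquad \kappa=\frac12,\qquad m_{Z'}=20~{\rm MeV}.
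\end{equation}
Then $X\propto25L_e+4(L_\mu+L_\tau)-11B$ and $g=5.7\times10^{-5}$, and the kinetic mixing parameter is $\xi/\sqrt{4\pi\alpha}=3.4\times10^{-4}$. In the Sun, where $Y\le0.54$~\cite{BF}, we have $0.43\le\E\le0.75$. In the Earth, $\E\simeq0.13$.

\medskip\noindent{\it CE$\nu$NS experiments:}\\
Relative to the SM, the amplitude for flavor $\alpha$ is multiplied by $1+x_\alpha$, where
\begin{equation}
x_\alpha(q^2)=-\frac{\eps^N_{\alpha\alpha}(q^2)}{r/2-g_p^V},\qquad g_p^V=\tfrac12-2\sin^2\theta_W\simeq0.023 .
\label{x}
\end{equation}
Inserting Eq.~\eqref{epsX} with $T=-11/14$ gives
\begin{center}
\begin{tabular}{lcccc}
Target & $(Z,N)$ & $x_e/\kappa F$ & $x_{\mu,\tau}/\kappa F$ & Change in rate\\\hline
Ge & $(32,40.7)$ & $0.00$ & $0.00$ & $\lesssim1\%$\\
Ar & $(18,22)$ & $-0.12$ & $-0.02$ & $-5\%$\\
CsI & $(54,76)$ & $+0.28$ & $+0.04$ & $+13\%$\\
Xe & $(54,77.4)$ & $+0.32$ & $+0.05$ & $+15\%$
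\end{tabular}
\end{center}
The last column is for $\kappa=1/2$ and $F=1$, so it bounds the effect for every mass. We took a $\nu_e$ fraction of $1/3$, except for Ge, where the entry holds for any source and comes from the spread of isotopes. These changes are no larger than the present uncertainties~\cite{COH,CONUS,XENON,LZ,Serao}. For $m_{Z'}=20$~MeV and $q\ge30$~MeV, the CsI entry drops below 4\%.

\medskip\noindent{\it Electron scattering and missing energy:}\\
Since $g_e=0$, the $Z'$ does not affect neutrino-electron scattering and is not radiated by electron beams. The cancellation is a tuning of $\xi$, as is the choice of $\tan\eta$ in Ref.~\cite{BF}. A 1\% error in $\xi$ gives $|g_e|\simeq10^{-6}$ and $|\eps^e_{ee}|\simeq0.016$, and changes the Ge rate by at most about 5\%. All of these are allowed.

For a general boson that decays invisibly, the NA64 and BaBar exclusion curves~\cite{NA64,BaBar} correspond to $|g_e|/m\lesssim10^{-3}~{\rm GeV}^{-1}$, that is, $|e_i|\lesssim0.25$. The NA64 search is inclusive, so the signals of several bosons add. Below we use $\|\bm e\|\le0.4$.

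For comparison, the quark-universal version of Ref.~\cite{BF} ($c=2/3$) has $h=n$ and, at the same $\tan\eta$, $e=25n/11$. Without its additional scalars, it is limited to $\E(0.54)\lesssim0.03$. Our benchmark gives 0.43.

\medskip\noindent{\it Muons, pions and kaons:}\\
The benchmark has $|g_\mu|=8.6\times10^{-5}$, several times below the NA64$\mu$ limit~\cite{NA64mu}. It shifts $a_\mu$ by less than $g_\mu^2/8\pi^2\simeq9\times10^{-11}$. The present difference between experiment and theory is $(38\pm63)\times10^{-11}$~\cite{WP}. The branching ratio
\begin{equation}
{\rm Br}(\pi^0\to\gamma Z')\simeq\frac{2g_p^2}{4\pi\alpha}\left(1-\frac{m_{Z'}^2}{m_\pi^2}\right)^3\simeq7\times10^{-8}
\end{equation}
is far below the NOMAD limit~\cite{NOMAD}. Because the current is conserved, $K^+\to\pi^+Z'$ has no longitudinal enhancement. The estimate of Ref.~\cite{Pospelov} puts its branching ratio at $10^{-12}$ or below.

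\medskip\noindent{\it Neutrino oscillations:}\\
For NSI with protons, the $2\sigma$ range found in Ref.~\cite{Esteban} and tabulated in Ref.~\cite{Heeck} is $-0.041<\eps^p_{ee}-\eps^p_{\mu\mu}<1.312$.\footnote{The wide side of these ranges has $\E>0$, the sign required by Eq.~\eqref{unique}. In Ref.~\cite{BF} the corresponding range is applied to $\eps^{\rm medium}_{\mu\mu}$, which equals $-\E$ there up to normalization.} The benchmark lies well inside this range in every medium. The range is marginalized over other NSI and uses older solar data, so a dedicated fit would be needed to find the largest allowed $\kappa$. We have not performed one.

\medskip\noindent{\it Two nuclear targets:}\\
We now return to general regular sectors and quantify the last statement of Sect.~\ref{model}. Suppose that the left side of Eq.~\eqref{square} takes the values $S_1$ and $S_2$ on two targets with $Y\le r_1<r_2$, at momentum transfers $q_1$ and $q_2$. Let $\sigma_j^2=(1+q_j^2/m_0^2)S_j$. Then
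\begin{equation}
\E(Y)\le\frac32\,\frac{(r_2\sigma_1+r_1\sigma_2)\,\big[(r_2-Y)\sigma_1+(r_1-Y)\sigma_2\big]}{(r_2-r_1)^2}.
\label{two}
\end{equation}
Indeed, $F_i\ge(1+q^2/m_0^2)^{-1}$ implies that $\bm s_j=\bm h+r_j\bm n$ satisfies $\|\bm s_j\|\le\sigma_j$. We also have
\begin{equation}
\bm h+Y\bm n=\frac{(r_2-Y)\,\bm s_1-(r_1-Y)\,\bm s_2}{r_2-r_1}.
\end{equation}
Applying this at $Y$ and at $0$ in Eq.~\eqref{E}, and using the Cauchy-Schwarz and triangle inequalities, gives Eq.~\eqref{two}. Equality holds for one boson of mass $m_0$ with $s_1=\sigma_1$ and $s_2=-\sigma_2$. Additional mediators therefore never allow a larger $\E$ for given $S_1$ and $S_2$.

\medskip\noindent{\it Flavor-changing meson decays:}\\
LMA-Dark models have used $\bm a\ne0$, so we need to know how large $\bm a$ can be. A nonzero $\bm a$ leads to enhanced emission of longitudinal bosons in meson decays~\cite{Dror,Greljo21}.

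Consider first an anomaly-free current with $b_3\ne b$. Then $2b+b_3+\sum_\alpha l_\alpha=0$, so $a_i=(b-b_3)v/3m_i$ is the difference between the quark couplings of the first and third families. If the CKM rotation acts on the down quarks, as in Ref.~\cite{BF}, it produces a left-handed $b$--$s$ coupling of magnitude $|V_{tb}V_{ts}a_i|\,m_i/v$. For $m_i\ll m_B$, the width summed over the bosons is
\begin{equation}
\Gamma(B^+\to K^+Z')=\frac{|V_{tb}V_{ts}|^2f_+^2(0)\,m_B^3}{64\pi v^2}\left(1-\frac{m_K^2}{m_B^2}\right)^3\|\bm a\|^2\simeq5.4\times10^{3}\,\|\bm a\|^2\,\Gamma_{B^+},
\label{BK}
\end{equation}
where we used $|V_{tb}V_{ts}|=0.041$, $f_+(0)=0.33$ and $\Gamma_{B^+}=4.0\times10^{-13}$~GeV. The $B^+$ lifetime alone gives $\|\bm a\|<0.014$, however the bosons decay.

In Ref.~\cite{BF}, $a=(2-3c)g_{Z'}v/3m_{Z'}$. The representative point $c=-0.1$, $m_{Z'}=40$~MeV and $g_{Z'}=5\times10^{-4}$ has $a\simeq2.4$. Eq.~\eqref{BK} then exceeds the total $B^+$ width by a factor of $3\times10^4$. More generally, that model has $h=n$, so Eq.~\eqref{E} gives
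\begin{equation}
\E\ge-\tfrac38(1+Y)\,a^2>-2\times10^{-4}
\end{equation}
in the Sun and in the Earth. Its regions with large positive $\eps_{\mu\mu}^{\rm medium}$, including LMA-Dark, are excluded for all $c$ and $\tan\eta$.

Two other possibilities are bounded in the same way, for invisible bosons lighter than about 100~MeV. If the CKM rotation acts on the up quarks, the analogue of Eq.~\eqref{BK} with $|V_{ub}V_{cb}|=1.6\times10^{-4}$ and $f_+(0)=0.63$ gives ${\rm Br}(D^+\to\pi^+Z')\simeq8\times10^{-3}\|\bm a\|^2$. The limit of about $10^{-5}$ from Ref.~\cite{Camalich} then gives $\|\bm a\|\lesssim0.04$.

Alternatively, the quark charges may be universal, with the anomaly canceled by heavy fermions that are vector-like under the SM. Eq.~(10) of Ref.~\cite{Dror} then yields an $s$--$d$ coupling of magnitude $3.7\times10^{-5}\,|V_{td}V_{ts}a_i|\,m_i/v$. Thus ${\rm Br}(K^+\to\pi^+Z')\simeq2\times10^{-8}\|\bm a\|^2$, which NA62 limits to about $10^{-10}$~\cite{NA62}. In all three cases $\|\bm a\|\le0.1$, barring tuned cancellations against other sources of flavor violation.

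\medskip\noindent{\it The LMA-Dark solution:}\\
Take $\eps_{\mu\mu}=\eps_{\tau\tau}$, $\Delta m_{21}^2>0$ and $\cos2\theta_{12}<0$. If $\E\ge-1$ throughout the Sun, there is no level crossing and the mixing angle at production also has $\cos2\theta_m<0$. The daytime survival probability is then
\begin{equation}
P_{ee}=\tfrac12c_{13}^4\,(1+\cos2\theta_{12}\cos2\theta_m)+s_{13}^4>0.47 .
\end{equation}
SNO measures $0.317\pm0.016\pm0.009$ at 10~MeV~\cite{SNO}. Hence LMA-Dark needs $\E<-1$ somewhere in the Sun. We show that this would produce a large CE$\nu$NS excess.

Fix a target with $r>Y>0$, and let $y=Y/r$. For each boson define $k=h-a$ and $w=r(n-a)$, suppressing the index $i$. By Eqs.~\eqref{id} and \eqref{E},
\begin{align}
\tfrac23\E(Y)&=\sum_i k\,\big[k+yw+(1+Y)a\big],\label{E1}\\
-r\,\bar\eps^{N}(q^2)&=\sum_iF_i\,w\,\big[k+w+(1+r)a-e\big].\label{E2}
\end{align}
For $\bar\eps^A$, the term $-e$ in the last bracket is absent.

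We start with regular sectors. Define $\lambda_\pm=(1\pm\sqrt{1-y})^2$, and suppose that $1+q^2/m_0^2\le\lambda_+/\lambda_-$. Then
\begin{equation}
\E(Y)\ \ge\ \frac32\,r\left(1-\sqrt{1-Y/r}\right)^2\left(1+\frac{q^2}{m_0^2}\right)\bar\eps^{A}(q^2).
\label{sharp}
\end{equation}
To prove this, set $\Lambda=\lambda_-(1+q^2/m_0^2)$ and $\lambda_i=\Lambda F_i$, so that $\lambda_-\le\lambda_i\le\lambda_+$. Eqs.~\eqref{E1} and \eqref{E2} give
\begin{equation}
\tfrac23\E-\Lambda r\,\bar\eps^A=\sum_i\big[k^2+(y+\lambda_i)kw+\lambda_iw^2\big].
\end{equation}
Each term is nonnegative if
\begin{equation}
D(\lambda_i)\equiv4\lambda_i-(y+\lambda_i)^2=(\lambda_i-\lambda_-)(\lambda_+-\lambda_i)\ge0,
\end{equation}
and this holds on the stated interval. The bound is sharp. For any negative $\bar\eps^A$, it is attained by one boson of mass $m_0$ with $k=-\sqrt{\lambda_-}\,w$.

We now allow $\bm a\ne0$ and separate the electron coupling. We specialize to xenon, $r=1.433$, and to the center of the Sun, $Y=0.54$.\footnote{Using the mean $r$ is conservative. The amplitudes are linear in $r$, so the spread of isotopes can only raise the rate, and it changes the SM rate by only 0.1\%. We neglect the small isotope dependence of the recoil kinematics.} The $^8$B endpoint gives $q\le32$~MeV, so $1/11.24\le F_i\le1$. Choosing $\Lambda=0.68$ places every $\lambda_i=\Lambda F_i$ in $[0.06,0.68]$, where $D>0$. The contribution of one boson to $\frac23\E-\Lambda r\bar\eps^N$ is
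\begin{equation}
G=k^2+(y+\lambda)kw+\lambda w^2+(1+Y)\,a\,k+\lambda\big[(1+r)a-e\big]w .
\end{equation}
Completing the square in $k$ and then in $w$ gives
\begin{equation}
G\ge-\frac{(1+Y)^2a^2}{4}-\frac{\big[(1.663\,\lambda-0.290)\,a-\lambda\,e\big]^2}{D(\lambda)} ,
\end{equation}
where $1.663=1+r-\frac12(1+Y)$ and $0.290=\frac12y(1+Y)$.

The last fraction is the square of a linear function of $\lambda$ divided by a positive concave one. It is therefore convex and is largest at an endpoint. At $\lambda=0.06$ we have $D=0.0492$, and the fraction is at most $(0.86|a|+0.28|e|)^2$. At $\lambda=0.68$ we have $D=1.603$, and it is at most $(0.67|a|+0.54|e|)^2$. Summing over the bosons with the triangle inequality, we obtain
\begin{equation}
\E\ge\tfrac32\Lambda r\,\bar\eps^N(q^2)-C,\qquad C=0.89\|\bm a\|^2+1.5\,\big(0.86\|\bm a\|+0.54\|\bm e\|\big)^2 ,
\label{robust}
\end{equation}
for every $q\le32$~MeV.

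It remains to relate $\bar\eps^N$ to the data. Let $R$ be the $^8$B CE$\nu$NS rate in xenon divided by its SM value. It is the average of $\sum_\alpha P_{e\alpha}(1+x_\alpha)^2$ over the SM distribution of accepted events. Whatever the detector response, this sum is therefore at most $R$ for some neutrino energy and momentum transfer.

The $^8$B neutrinos arrive as an incoherent mixture of mass eigenstates. For the observed $P_{ee}$, the measured mixing matrix~\cite{NuFIT} gives $P_{e\alpha}\ge0.2$ for each flavor, on either side of $45^\circ$. Hence $\sum_\alpha P_{e\alpha}^{-1}\le35/3$. At the point just selected, the Cauchy-Schwarz inequality bounds the flavor average $\bar x$ of the $x_\alpha$:
\begin{equation}
1+\bar x\le\frac13\Big(R\sum_\alpha P_{e\alpha}^{-1}\Big)^{1/2}\le1.14\sqrt R .
\end{equation}
By Eq.~\eqref{x}, $\bar\eps^N\simeq-0.70\,\bar x$. For any upper limit $R\ge1$ on the rate, Eq.~\eqref{robust} becomes
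\begin{equation}
\E(Y)\ \ge\ -1.03\,\big(1.14\sqrt R-1\big)-C,\qquad 0\le Y\le0.54 .
\label{final}
\end{equation}
The extension from $Y=0.54$ to smaller $Y$ holds because $\E$ is linear in $Y$ and $\E(0)\ge-\frac38\|\bm a\|^2\ge-C$.

For $\|\bm a\|\le0.1$ and $\|\bm e\|\le0.4$ we have $C<0.15$. Reaching $\E=-1$ then requires $R>2.5$, and reaching $\E=-2$ requires $R>6$. The first XENONnT measurement corresponds to $R=0.9^{+0.7}_{-0.4}$, and the later XENONnT and LZ results also agree with the SM~\cite{XENON,LZ}. Adopting $R\le2$, we find
\begin{equation}
\E\ge-0.78
\end{equation}
throughout the Sun. The solar potential cannot change sign.

One might try to evade the limit on $\|\bm e\|$ through exotic decays, as in Ref.~\cite{BF}. For a regular sector with one boson, or with a common mass $m\ge10$~MeV, this does not help. In that case we may set $m_0=m$ in Eq.~\eqref{sharp}, whose condition holds since $\lambda_+/\lambda_-\simeq72$. Because $(1+q^2/m^2)\,\bar\eps^{\,e}(q^2)=\bar\eps^{\,e}(0)$, the same steps give
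\begin{equation}
\E(0.54)\ge-0.75\,\big(1.14\sqrt R-1\big)-0.096\,|\bar\eps^{\,e}(0)| .
\end{equation}
For $R\le2$, a sign change would need $|\bar\eps^{\,e}(0)|>5.6$, well outside the range allowed by Borexino~\cite{Borexino}.

\section{Conclusions and discussion}\label{concl}

We have characterized the flavor-diagonal NSI generated by any number of light bosons coupled to anomaly-free, quark-universal currents. The key fact is that the neutrino charges determine the charge of every neutral atom. A particular flavor combination of scattering amplitudes is then a sum of squares, and it cannot be reduced by interference between mediators.

The aim of Ref.~\cite{BF}, large matter effects hidden from CE$\nu$NS, can be met without electron NSI, flavor-changing quark couplings or new decay channels. The resulting matter potential is unique up to its strength and an $L_\mu-L_\tau$ term. It exceeds the standard one, and its relative increase is much larger in the Sun than in the Earth. Solar neutrino spectra can test it, and so can CE$\nu$NS on a target with $N\simeq Z$. For silicon, the model hidden from germanium predicts $x_e=-0.80\,\kappa F$.

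A reversed solar potential would instead require a solar CE$\nu$NS rate in xenon of at least 2.5 times the SM value, and at least 6 times for $\E=-2$. This holds for every $\tan\eta$ and any number of mediators above 10~MeV, within the stated limits on $\bm a$ and $\bm e$.

The inequalities are exact at tree level. Their numerical application uses rounded published limits, and we assign no confidence level to the combination. Our arguments do not cover flavor-changing NSI, mass mixing with the $Z$, or neutrino couplings induced by mixing with sterile states~\cite{FH}, none of which is described by Eq.~\eqref{current}.

\end{document}
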